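\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Area under a light-tailed excursion]{Exact asymptotics for the area under the excursion of an arbitrary light-tailed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find exact tail asymptotics for the excursion area of every random walk with negative drift and a finite exponential moment. The tail has the form $Cx^{-1/4}e^{-\theta\sqrt x}$ if and only if Cram\'er's condition holds. As consequences, we solve the light-tailed problem of Kulik and Palmowski for the $GI/GI/1$ queue length and obtain exact large deviations for the average waiting time.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

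Consider a random walk $S_0=0$, $S_n=X_1+\dots+X_n$, whose increments are independent with common distribution $F$ and finite mean $\e X_1=-a<0$. Write $\overline F(y)=\pr(X_1>y)$ and suppose that $\overline F(0)>0$. The length and the area of the first positive excursion are
\[
\tau:=\min\{n\ge1:S_n\le0\},\qquad A_\tau:=\sum_{k=0}^{\tau-1}S_k .
\]
We are interested in $\pr(A_\tau>x)$ as $x\to\infty$.

For heavy-tailed increments a large area comes from a single early jump. The resulting relation
\begin{equation}\label{heavy}
\pr(A_\tau>x)\sim\e\tau\,\overline F(\sqrt{2ax})
\end{equation}
is due to Borovkov, Boxma and Palmowski~\cite{BBP} for regularly varying tails. Denisov, Perfilev and Wachtel~\cite{DPW} extended it to lognormal tails and to Weibull tails with parameter less than $1/2$.

This paper treats all walks that are not heavy-tailed. Our only further assumption is
\begin{equation}\label{light}
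\varphi(\lambda):=\e e^{\lambda X_1}<\infty\quad\text{for some }\lambda>0 .
\end{equation}
Put
\[
\gamma:=\sup\{\lambda:\varphi(\lambda)\le1\},\quad
\theta:=2\Big(-\int_0^\gamma\log\varphi(\lambda)\,d\lambda\Big)^{1/2},\quad
m:=\e[X_1e^{\gamma X_1}].
\]
Then $\gamma$ and $\theta$ are positive and finite, and $\varphi(\gamma)\le1$. Cram\'er's condition reads
\begin{equation}\label{cramer}
\varphi(\gamma)=1\quad\text{and}\quad m<\infty .
\end{equation}

Kulik and Palmowski~\cite[Open Problem 3.1]{KP} asked for the exact tail of the area under the queue length during a busy period of a $GI/GI/1$ queue, assuming only that the service time has an exponential moment. They expected the answer
\begin{equation}\label{conj}
Cx^{-1/4}e^{-C'\sqrt x},
\end{equation}
and they raised the same question for the workload. The form \eqref{conj} had been derived with transforms for the $M/M/1$ queue by Guillemin and Pinchon~\cite{GP} (subject to two conjectures, see~\cite{KP}) and for the $Geo/Geo/1$ queue by Kearney~\cite{K}.

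For general increments, logarithmic asymptotics were found, under additional assumptions, by Duffy and Meyn~\cite{DM} and by Bazhba, Blanchet, Rhee and Zwart~\cite{BBRZ}. The closest earlier result is that of Perfilev and Wachtel~\cite{PW}. They proved that $\pr(A_\tau=x)\sim\varkappa x^{-3/4}e^{-\theta\sqrt x}$ with some $\varkappa>0$ for aperiodic integer-valued walks satisfying \eqref{cramer} and $\varphi''(\gamma)<\infty$. They left open both the non-lattice case and the problem of reaching the tail without a local theorem.

\subsection{Main results}

Let $I_n:=S_1+\dots+S_n$ be the integrated walk, with $I_0=0$, and set
\[
\chi:=1-\e e^{\gamma S_\tau}\in(0,1).
\]
The first theorem removes the stopping time and the positivity constraint from the problem.

\begin{theorem}\label{T1}
Assume \eqref{light}. Then, as $x\to\infty$,
\begin{equation}\label{main}
\pr(A_\tau>x)\sim\chi\sqrt{\frac{a\theta}{4\pi}}\;x^{-1/4}\sum_{n=1}^\infty\pr(I_n>x)
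\end{equation}
and, for every real $s$,
\begin{equation}\label{ratio}
\frac{\pr(A_\tau>x+s\sqrt x)}{\pr(A_\tau>x)}\to e^{-\theta s/2}.
\end{equation}
If $X_1$ is integer-valued and the differences of its atoms have greatest common divisor $1$, then, along the integers,
\begin{equation}\label{local}
\pr(A_\tau=x)\sim\frac{\theta}{2\sqrt x}\,\pr(A_\tau>x).
\end{equation}
\end{theorem}

The series in \eqref{main} involves only weighted sums of independent variables. Evaluating it, we find three different regimes.

\begin{theorem}\label{T2}
Assume \eqref{light} and put $\ell(y):=e^{\gamma y}\overline F(y)$.
\begin{itemize}
\item[(a)] If \eqref{cramer} holds, then
\[
\pr(A_\tau>x)\sim\chi\sqrt{\frac{a}{2\pi\theta m}}\;x^{-1/4}e^{-\theta\sqrt x}.
\]
If \eqref{cramer} fails, then $\pr(A_\tau>x)=o(x^{-1/4}e^{-\theta\sqrt x})$.
\item[(b)] Let $\varphi(\gamma)=1$ and let $\ell$ be regularly varying with index $-p$, $1<p<2$. Choose $b(t)\to\infty$ so that $\Gamma(-p)\,t\,\ell(b(t))\to1$. Then
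\[
\pr(A_\tau>x)\sim\frac{\chi\sqrt{2a}}{\theta\,p\,\Gamma(1-1/p)}\;\frac{e^{-\theta\sqrt x}}{b(2\gamma\sqrt x/\theta)} .
\]
\item[(c)] Let $\rho:=\varphi(\gamma)<1$ and let $\ell$ be regularly varying with index $-p$, $p>1$. Then
\[
\pr(A_\tau>x)\sim\frac{\chi}{(1-\rho)\sqrt\rho}\,\frac{\gamma\sqrt{2a}}{\theta}\;
\ell\Big(\frac{2\log(1/\rho)}{\theta}\sqrt x\Big)\,e^{-\theta\sqrt x}.
\]
\end{itemize}
\end{theorem}

For $\ell(y)\sim Cy^{-p}$ the powers in front of the exponential are therefore $x^{-1/4}$, $x^{-1/(2p)}$ and $x^{-p/2}$ respectively.

We turn to the first-come-first-served $GI/GI/1$ queue. Let the service times $B_k$ and the interarrival times $D_k$ form independent i.i.d.\ sequences of strictly positive variables with $\e B_1<\e D_1<\infty$. Customer $k$ arrives at time $T_{k-1}$, where $T_0=0$ and $T_k=D_1+\dots+D_k$. We use the notation above with $X_k=B_k-D_k$. The first busy period has length $\Theta:=B_1+\dots+B_\tau$. Let $Q(t)$ be the number of customers in the system and let
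\[
V(t):=\sum_{k:\,T_{k-1}\le t}B_k-t,
\]
which is the workload for $t<\Theta$.

\begin{theorem}\label{T3}
Assume that $\pr(B_1>D_1)>0$ and $\e e^{\lambda B_1}<\infty$ for some $\lambda>0$.
\begin{itemize}
\item[(a)] As $x\to\infty$,
\[
\pr\Big(\int_0^\Theta Q(t)\,dt>x\Big)\sim\frac{\pr(A_\tau>x)}{\e e^{-\gamma D_1}} .
\]
In particular, this tail has asymptotics of the form \eqref{conj} if and only if \eqref{cramer} holds.
\item[(b)] Assume also \eqref{cramer} and $\e D_1^2<\infty$. Define $\alpha(\lambda)$ by $\e e^{\lambda B_1}\e e^{-\alpha(\lambda)D_1}=1$ and put $\tilde\theta:=2(\int_0^\gamma(\lambda-\alpha(\lambda))d\lambda)^{1/2}$. Then
\[
\pr\Big(\int_0^\Theta V(t)\,dt>x\Big)\sim\chi\sqrt{\frac{a\,\e e^{\gamma B_1}}{2\pi\tilde\theta m}}\;x^{-1/4}e^{-\tilde\theta\sqrt x}.
\]
\end{itemize}
\end{theorem}

For the $M/M/1$ queue with service rate $1$ and arrival rate $r<1$ one has $\gamma=\chi=1-r$, $a=m$ and $\e e^{-\gamma D_1}=r$. Part (a) then gives the formula of \cite{GP},
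\[
\frac{1-r}{r\sqrt{2\pi\theta}}\,x^{-1/4}e^{-\theta\sqrt x},\qquad
\theta=2\sqrt{(1+r)\log(1/r)-2(1-r)} .
\]

The last result concerns the reflected walk $W_0=0$, $W_k=(W_{k-1}+X_k)^+$, which in the queue is the sequence of waiting times. Its stationary mean and its asymptotic variance are
\[
\mu:=\frac{\e A_\tau}{\e\tau},\qquad\sigma^2:=\frac{\e(A_\tau-\mu\tau)^2}{\e\tau}.
\]
Upward deviations of its time average are known on the logarithmic scale, see~\cite{BBRZ} and, for the $M/M/1$ queue length, \cite{BGM}. Here are the exact asymptotics.

\begin{theorem}\label{T4}
Assume \eqref{light}. For every $d>0$, as $N\to\infty$,
\[
\pr\Big(\frac1N\sum_{k=0}^{N-1}W_k>\mu+d\Big)\sim
\frac{N}{\e\tau}\exp\Big\{\frac{\theta^2\sigma^2}{8d}-\gamma\mu\Big\}\pr(A_\tau>dN).
\]
\end{theorem}

\subsection{Discussion and organisation of the paper}

An excursion of area $x$ lasts about $n=2\gamma\sqrt x/\theta$ steps, and its $k$th increment is exponentially tilted with parameter about $\gamma(1-k/n)$. If $\varphi(\gamma)<1$, these tilted increments have a negative total, and the deficit has to be made up at the start. Thus the big jump behind \eqref{heavy} reappears in Theorem~\ref{T2}(c).

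Formula \eqref{main} is an analogue for the area of the relation between $\pr(\tau>n)$ and $\pr(S_n>0)/n$, which Denisov and Shneer~\cite{DS} proved under regularity conditions. No such conditions are needed here, for two reasons. First, the series in \eqref{main} always satisfies a ratio limit theorem. Second, this ratio limit theorem makes the relevant tails subexponential, so that the first excursion can be split off from the rest of the path. We never have to study a walk conditioned to stay positive.

When \eqref{cramer} fails, we evaluate the series in closed form only in cases (b) and (c), and we do not treat the workload.

Several tools are borrowed. The time-dependent change of measure is that of~\cite{PW}, see also~\cite{DH}. Counting increments of prescribed sizes is the device behind the Chung--Erd\H os ratio limit theorem~\cite{CE,N}. Comparing a supremum with a sojourn time is in the spirit of Berman~\cite{Be}. Lemma~\ref{L:llt} is Stone's local limit argument~\cite{S}, in the form given in~\cite[Chapter 10]{Br}. The term with $\sigma^2$ in Theorem~\ref{T4} corresponds to the correction found by Nagaev~\cite{Na} for i.i.d.\ Weibull-type summands. We use standard concentration inequalities~\cite{BLM} and standard facts on regular variation~\cite{BGT}.

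Theorems~\ref{T1}--\ref{T4} are proved in Sections~\ref{S1}--\ref{S4} respectively. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Proof of Theorem~\ref{T1}}\label{S1}

The function $\Lambda:=\log\varphi$ is convex and continuous on $[0,\gamma]$ and negative on $(0,\gamma)$. Set
\[
J:=\frac{\theta^2}4,\qquad n_x:=\frac{2\gamma\sqrt x}{\theta},\qquad
U_v(x):=\sum_{n\ge1}\pr(I_n+vn>x),\qquad U:=U_0 .
\]
Let $\mathcal R_\theta$ be the class of non-increasing functions $G:[0,\infty)\to(0,\infty)$ such that $G(x+s\sqrt x)/G(x)\to e^{-\theta s/2}$ for all $s$. Equivalently, $G(x+sn_x)/G(x)\to e^{-\gamma s}$. By monotonicity the convergence is locally uniform in $s$. Hence $G((t+1)^2)/G(t^2)\to e^{-\theta}$, and for every $\eps>0$
\begin{equation}\label{potter}
C_\eps^{-1}e^{(\theta-\eps)(\sqrt x-\sqrt y)}\le\frac{G(y)}{G(x)}\le C_\eps e^{(\theta+\eps)(\sqrt x-\sqrt y)},\qquad0\le y\le x .
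\end{equation}
We call a quantity \emph{negligible} if it is $O(e^{-(\theta+c)\sqrt x})$ for some $c>0$. By \eqref{potter} it is then $o(G(x))$ for every $G\in\mathcal R_\theta$, even after multiplication by a power of $x$.

Write
\[
Z_n:=\frac{I_n}n=\sum_{k=1}^nw_kX_k,\qquad w_k:=\frac{n-k+1}n,\qquad
K(\lambda):=\int_0^1\Lambda(\lambda w)\,dw .
\]

\begin{lemma}\label{L:mgf}
Uniformly in $\lambda\in[0,\gamma]$, $\;\e e^{\lambda Z_n}\sim\sqrt{\varphi(\lambda)}\,e^{nK(\lambda)}$.
\end{lemma}
\begin{proof}
Put $f(w)=\Lambda(\lambda w)$. The logarithm of the ratio of the two sides is
\[
\sum_{j=1}^n\Big[\frac{f((j-1)/n)+f(j/n)}2-n\int_{(j-1)/n}^{j/n}f(w)\,dw\Big].
\]
By convexity the numbers $d_i=f(\frac i{2n})-f(\frac{i-1}{2n})$ increase, and the $j$th term lies between $0$ and $(d_{2j}-d_{2j-1})/2$. So the sum lies between $0$ and $(d_{2n}-d_1)/2$, which tends to zero by the uniform continuity of $\Lambda$.
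\end{proof}

Define $d\pr_n=e^{\gamma Z_n}d\pr/\e e^{\gamma Z_n}$. Under $\pr_n$ the increments are independent, and $X_k$, $k\le n$, has distribution $e^{\gamma w_ky}F(dy)/\varphi(\gamma w_k)$. Let $h(z):=e^{-\gamma z}\mathbf 1\{z>0\}$. We have $K(\gamma)=-J/\gamma$ and
\[
\frac{\gamma x}n+\frac{Jn}\gamma=\theta\sqrt x+\frac{J(n-n_x)^2}{\gamma n}.
\]
Therefore, for every event $\mathcal E$,
\begin{equation}\label{tilt}
\pr(I_n>x,\mathcal E)=c_ne^{-\theta\sqrt x}e^{-J(n-n_x)^2/(\gamma n)}\,\e_n[h(Z_n-x/n);\mathcal E],
\end{equation}
where $c_n=e^{Jn/\gamma}\e e^{\gamma Z_n}\to\sqrt{\varphi(\gamma)}$. Since $h\le1$, the function $U$ is finite on $[0,\infty)$, and we obtain two estimates.
\begin{itemize}
\item[(N1)] For every $\eps>0$ the sum $\sum_{|n-n_x|>\eps n_x}\pr(I_n>x)$ is negligible.
\item[(N2)] If $\pr_n(\mathcal E_n)\le Ce^{-cn}$, then $\sum_n\pr(I_n>x,\mathcal E_n)$ is negligible, with a bound that depends on the events only through $C$ and $c$.
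\end{itemize}
Both remain true if the level $x$ inside the probabilities is changed by $O(\sqrt x)$.

\begin{lemma}\label{L:lower}
$\liminf x^{-1/2}\log U(x)\ge-\theta$. In particular, negligible quantities are $o(U(x))$.
\end{lemma}
\begin{proof}
For large $R$ the convex function $\Lambda_R(\lambda)=\log\e[e^{\lambda X_1};|X_1|\le R]$ is smooth and tends to infinity with $\lambda$. Let $\gamma_R$ be its largest root and $J_R=-\int_0^{\gamma_R}\Lambda_R$. As $R\to\infty$ we have $\Lambda_R\uparrow\Lambda$, so that $\gamma_R\downarrow\gamma$ and $J_R\to J$.

Let the $X_k$ be independent with laws proportional to $e^{\gamma_Rw_ky}\mathbf 1\{|y|\le R\}F(dy)$. By Chebyshev's inequality, $Z_n/n$ then converges in probability to
\[
q=\int_0^1w\Lambda_R'(\gamma_Rw)\,dw=J_R/\gamma_R^2 .
\]
Returning to $\pr$, we get
\[
\pr(I_n>(q-\eps)n^2)\ge\tfrac12\exp\Big\{\sum_k\Lambda_R(\gamma_Rw_k)-\gamma_R(q+\eps)n\Big\}
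=e^{-\gamma_R(2q+\eps)n+o(n)}.
\]
Take $n=\lceil\sqrt{x/(q-\eps)}\,\rceil$ and let $\eps\to0$. The lower limit is at least $-2\sqrt{J_R}$, and it remains to let $R\to\infty$.
\end{proof}

The next lemma replaces all regularity assumptions on $F$.

\begin{lemma}\label{L:ratio}
$U\in\mathcal R_\theta$, and $U_v(x)\sim e^{\gamma v}U(x)$ for every $v\le0$.
\end{lemma}
\begin{proof}
Fix points $u_0<u_1$ in the support of $F$ and $w\in(0,1)$, and put $d=w(u_1-u_0)$. For small $\eps>0$ let $\Delta_i=(u_i-\eps,u_i+\eps)$ and $p_i=F(\Delta_i)>0$. Among the indices $k$ with $|w_k-w|\le\eps$, let $\nu_i$ be the proportion for which $X_k\in\Delta_i$.

Take such an index $k$ and an independent copy $X_k'$ of $X_k$. On the event $\{X_k\in\Delta_0,X_k'\in\Delta_1\}$, replacing $X_k$ by $X_k'$ increases $I_n$ by an amount between $nd_-$ and $nd_+$, where $d_\pm=(w\pm\eps)(u_1-u_0\pm2\eps)$. Exchanging $X_k$ and $X_k'$ preserves $\pr$. Averaging over $k$, we obtain
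\begin{equation}\label{switch}
p_0\e[\nu_1;I_n>x+nd_+]\le p_1\e[\nu_0;I_n>x]\le p_0\e[\nu_1;I_n>x+nd_-].
\end{equation}
For these indices $\pr_n(X_k\in\Delta_i)=p_ie^{\gamma wu_i+O(\eps)}/\varphi(\gamma w)$. By Hoeffding's inequality, $\nu_i$ satisfies the same relation outside an event whose $\pr_n$-probability is exponentially small in $n$. Sum \eqref{switch} over $|n-n_x|\le\eps n_x$ and use (N1), (N2) and Lemma~\ref{L:lower}. For all large $x$ this gives
\[
e^{\gamma d-C\eps}U(x+(d+C\eps)n_x)\le U(x)\le e^{\gamma d+C\eps}U(x+(d-C\eps)n_x),
\]
with $C$ independent of $\eps$.

Let $s\in(0,u_1-u_0)$. Use the left inequality with $d<s$ and the right one with $d>s$. Letting $\eps\to0$ and then $d\to s$, we find by monotonicity that $U(x+sn_x)/U(x)\to e^{-\gamma s}$, locally uniformly in such $s$. Since $n_{x+O(\sqrt x)}\sim n_x$, composing and reversing these shifts extends the limit to all real $s$.

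Finally, let $v\le0$. By (N1), up to negligible terms, $U_v(x)$ lies between the two values $U(x+|v|(1\pm\eps)n_x)$. This proves the second claim.
\end{proof}

The quantity $U_v(x)$ is the mean time that $I_n+vn$ spends above $x$. Near its maximum this process is close to a parabola, so the time is determined by the height of the maximum. The following lemma inverts this relation.

\begin{lemma}\label{L:abel}
Let $G\in\mathcal R_\theta$ and let $M$ be a random variable with $\pr(M>x)=O(G(x))$. Put $H(x)=\sqrt{8/a}\;\e\sqrt{(M-x)^+}$. Suppose that for every $\eps>0$ and all large $x$
\begin{equation}\label{approx}
|H(x)-G(x)|\le\eps G(x)+C_\eps\pr(M>x).
\end{equation}
Then $\pr(M>x)\sim\sqrt{a\theta/(4\pi)}\,x^{-1/4}G(x)$.
\end{lemma}
\begin{proof}
By \eqref{approx}, $H=O(G)$. Since $\sqrt{8/a}\,x^{1/4}\pr(M>x)\le H(x-\sqrt x)$, we get $\pr(M>x)=o(G(x))$, and hence $H\sim G$. Put $g(x)=\e(M-x)^+$. As $\int_0^y\sqrt{(y-u)/u}\,du=\pi y/2$,
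\[
\pi\sqrt{\frac2a}\,g(x)=\int_0^\infty\frac{H(x+u)}{\sqrt u}\,du
=x^{1/4}\int_0^\infty\frac{H(x+s\sqrt x)}{\sqrt s}\,ds\sim\sqrt{\frac{2\pi}\theta}\,x^{1/4}G(x).
\]
Dominated convergence applies here by \eqref{potter}, because $\sqrt{x+s\sqrt x}-\sqrt x\ge\sqrt{1+s}-1$ for $x\ge1$. Next, for $s>0$,
\[
g(x)-g(x+s\sqrt x)\le s\sqrt x\,\pr(M>x)\le g(x-s\sqrt x)-g(x).
\]
Letting $x\to\infty$ and then $s\to0$ gives $\pr(M>x)\sim\theta g(x)/(2\sqrt x)$, which is the claim.
\end{proof}

\begin{lemma}\label{L:max}
For $v\le0$ let $M_v:=\sup_{n\ge0}(I_n+vn)$. Then
\[
\pr(M_v>x)\sim e^{\gamma v}\sqrt{a\theta/(4\pi)}\,x^{-1/4}U(x).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{L:abel} with $G=U_v$. Let $L$ be the number of $n$ with $I_n+vn>x$, and let $T$ be the first such $n$. Then $\pr(M_v>x)\le\e L=U_v(x)$.

On $\{T<\infty\}$ put $z=S_T+v$ and $r=I_T+vT-x$, so that $0<r\le z$. With primes denoting an independent copy of the walk,
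\[
I_{T+j}+v(T+j)-x=r+jz+I_j'\le(j+1)(z+\xi-aj/4),
\]
where $\xi=\sup_{j\ge0}(S_j'+aj/2)$ has finite mean by \eqref{light}. Hence $L$ and $\sqrt{M_v-x}$ are at most $C(1+z+\xi)$. Moreover, $I_j'\sim-aj^2/2$ almost surely. Thus, as $z\to\infty$ and uniformly in $r$,
\[
\frac Lz\to\frac2a,\qquad\frac{\sqrt{8/a}\,\sqrt{M_v-x}}z\to\frac2a
\]
almost surely and in mean. Consequently,
\[
\e\Big[\big|L-\sqrt{8/a}\,\sqrt{M_v-x}\,\big|\;\Big|\;z,r\Big]\le\eps\,\e[L\mid z,r]+C_\eps .
\]
Integration over $\{T<\infty\}$ gives \eqref{approx}. It remains to use Lemma~\ref{L:ratio}.
\end{proof}

We now split off the first excursion.

\begin{lemma}\label{L:split}
Let $A,Y\ge0$, let $A$ be measurable with respect to a $\sigma$-field $\mathcal G$, and suppose that $G(x)=\pr(A+Y>x)$ belongs to $\mathcal R_\theta$. If $\pr(Y>x\mid\mathcal G)/G(x)$ is at most $1$ and converges almost surely to $\eta$, then $\pr(A>x)/G(x)\to1-\e\eta$.
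\end{lemma}
\begin{proof}
Put $y=x^{1/4}$. The inequality $G(x)\ge\pr(A>x)+\pr(A\le y,Y>x)$ and bounded convergence show that the upper limit is at most $1-\e\eta$. In the other direction, since $\pr(A>k)\le G(k)$,
\[
G(x)\le\pr(A>x-y)+\pr(Y>x-y)+\sum_{y-1\le k\le x-y}G(k)G(x-k-1).
\]
Let $j=\min(k,x-k-1)\in[y-1,x/2]$. Then $\sqrt x-\sqrt{x-1-j}\le(j+1)/\sqrt x\le1+\sqrt{j/2}$. By \eqref{potter} the $k$th term is at most $Ce^{-c\sqrt j}G(x)$, so the sum is $o(G(x))$. As $G(x-y)\sim G(x)$, the lower limit is at least $1-\e\eta$.
\end{proof}

{\it Completion of the proof of Theorem~\ref{T1}.}
By the strong Markov property,
\[
M_0=A_\tau+(S_\tau+M'_{S_\tau})^+,
\]
where $(M_v')_{v\le0}$ is a copy of $(M_v)_{v\le0}$ independent of the path up to time $\tau$. By Lemmas~\ref{L:ratio} and~\ref{L:max}, Lemma~\ref{L:split} applies with $\eta=e^{\gamma S_\tau}$. So $\pr(A_\tau>x)\sim\chi\pr(M_0>x)$, which gives \eqref{main} and \eqref{ratio}.

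To prove \eqref{local}, put $\pi(x)=\pr(A_\tau=x)$ and fix atoms $u_0<u_1$. Let $\eps<1/4$, let $d\in[1,\eps n_x]$ be an integer and let $|n-n_x|\le n_x/2$. Denote by $\nu_{01}$ the proportion of $k\le n/2$ with $(X_k,X_{k+d})=(u_0,u_1)$, and define $\nu_{10}$ likewise. On $\{\tau=n+1\}$, interchanging the two increments of a pair counted by $\nu_{01}$ leaves $\tau$ unchanged and adds $d(u_1-u_0)$ to the area. Therefore
\[
\e[\nu_{01};\tau=n+1,A_\tau=x]\le\e[\nu_{10};\tau=n+1,A_\tau=x+d(u_1-u_0)].
\]
We have $\e_n\nu_{01}\ge c$ and $\e_n\nu_{10}=e^{\gamma d(u_1-u_0)/n}\e_n\nu_{01}$. By the bounded differences inequality, both proportions are within $\eps$ of these means outside an event of exponentially small $\pr_n$-probability, uniformly in $d$. Since $A_\tau=I_n$ on $\{\tau=n+1\}$, (N1) and (N2) yield
\[
\pi(x)\le e^{C\eps}\pi(x+d(u_1-u_0))+\text{a negligible term},
\]
uniformly in $d$. Every integer $y\ge y_0$ is a combination, with non-negative integer coefficients, of a fixed finite set of positive differences of atoms. So the same inequality holds with any shift $y\in[y_0,\eps n_x]$ in place of $d(u_1-u_0)$.

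Apply it to the pairs $(x,x+y)$ and $(x-y,x)$ and average over $y_0\le y\le\eps n_x/2$. By \eqref{ratio} the sums of $\pi(x\pm y)$ over this range are asymptotic to $|1-e^{\mp\gamma\eps/2}|\,\pr(A_\tau>x)$. Letting $\eps\to0$, we obtain $\pi(x)\sim\gamma\pr(A_\tau>x)/n_x$, which is \eqref{local}. \qed

\section{Proof of Theorem~\ref{T2}}\label{S2}

On $(0,\gamma]$ we have $K'(\lambda)=(\Lambda(\lambda)-K(\lambda))/\lambda$, where derivatives at $\gamma$ are taken from the left. In particular, $K'(\gamma)=\Lambda(\gamma)/\gamma+J/\gamma^2$. Put $Y_n=Z_n-nK'(\gamma)$. By \eqref{tilt},
\begin{equation}\label{Usum}
e^{\theta\sqrt x}U(x)=\sum_nc_ne^{-J(n-n_x)^2/(\gamma n)}\,\e_nh(Y_n-y_n),
\end{equation}
where
\[
y_n=\frac J{\gamma^2}\,\frac{n_x^2-n^2}n-\frac{n\Lambda(\gamma)}\gamma .
\]
By (N1) we may restrict the sum to $|n-n_x|\le\eps n_x$ with $\eps$ as small as we like. Note also that
\begin{equation}\label{gauss}
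\sqrt{\frac{a\theta}{4\pi}}\,x^{-1/4}\sum_ne^{-J(n-n_x)^2/(\gamma n)}\sim
\sqrt{\frac{a\theta}{4\pi}}\,x^{-1/4}\sqrt{\frac{\pi\gamma n_x}J}=\frac{\gamma\sqrt{2a}}\theta .
\end{equation}

If $b_n\to\infty$ and $u\ge0$, Lemma~\ref{L:mgf} gives
\begin{equation}\label{laplace}
\e_ne^{-uY_n/b_n}\sim\exp\big\{n\big[K(\gamma-u/b_n)-K(\gamma)+uK'(\gamma)/b_n\big]\big\}.
\end{equation}
Convergence of these transforms for all $u\ge0$ to the finite transform of a probability law implies weak convergence. Indeed, the continuity theorem for moment generating functions applies to the laws tilted by $e^{-y}$, and this gives vague convergence of the original laws to a probability law. To pass to local probabilities we use the following lemma.

\begin{lemma}\label{L:llt}
Let $b_n\to\infty$ and let $Y_n/b_n$ converge weakly to a law with integrable characteristic function and continuous density $g$. Suppose that for every $R$
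\begin{equation}\label{fourier}
\lim_{L\to\infty}\limsup_{n\to\infty}\;b_n\int_{L/b_n\le|u|\le R}|\e_ne^{iuY_n}|\,du=0 .
\end{equation}
Then $\sup_y|\gamma b_n\e_nh(Y_n-y)-g(y/b_n)|\to0$.
\end{lemma}
\begin{proof}
Let $f$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and \eqref{fourier} give $b_n\e_nf(Y_n-y)=g(y/b_n)\int f+o(1)$, uniformly in $y$. Apply this to $f_0(z)e^{i\omega z}$, $\omega\in\mathbb R$, where
\[
f_0(z)=\frac{\sin^2z}{z^2}+\frac{\sin^2(z+1)}{(z+1)^2}\ge\frac c{1+z^2}.
\]
By L\'evy's continuity theorem, along any sequence of pairs $(n,y)$ with $g(y/b_n)\to g_0$, the finite measures $b_nf_0(z)\pr_n(Y_n-y\in dz)$ converge weakly to $g_0f_0(z)dz$. Now integrate the bounded and almost everywhere continuous function $h/f_0$.
\end{proof}

Let $X_k'$ be an independent copy of $X_k$ under $\pr_n$. Then
\begin{equation}\label{cos}
1-|\e_ne^{iuw_kX_k}|^2=\e_n\big[1-\cos(uw_k(X_k-X_k'))\big].
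\end{equation}
Restrict $X_k$ and $X_k'$ to two bounded intervals of positive $F$-measure at a positive distance from each other. If $\delta=\delta(R)$ is small enough, the right-hand side is at least $c_Ru^2$ whenever $|u|\le R$ and $w_k\in[\delta,2\delta]$. Hence, for lattice and non-lattice $F$ alike, and for all large $n$,
\begin{equation}\label{chf}
|\e_ne^{iuY_n}|\le e^{-c_Rnu^2},\qquad|u|\le R .
\end{equation}
So \eqref{fourier} always holds with $b_n=\sqrt n$.

\medskip
{\it Proof of part (a).}
Suppose first that $m<\infty$. Then $K''=(\Lambda'-2K')/\lambda$ is continuous on $(0,\gamma]$, and
\[
\varsigma^2:=K''(\gamma)=\int_0^1w^2\Lambda''(\gamma w)\,dw\in(0,\infty).
\]
By \eqref{laplace} and Lemma~\ref{L:llt}, uniformly in $y$,
\begin{equation}\label{normal}
\e_nh(Y_n-y)=\frac{e^{-y^2/(2\varsigma^2n)}+o(1)}{\gamma\varsigma\sqrt{2\pi n}} .
\end{equation}
If $\varphi(\gamma)=1$, then $\varsigma^2=m/\gamma-2J/\gamma^3$, and $y_n/\sqrt n\to-2Jt/\gamma^2$ for $n=n_x+t\sqrt{n_x}$. Dominated convergence in \eqref{Usum} gives
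\begin{equation}\label{Ucramer}
e^{\theta\sqrt x}U(x)\to\frac1{\gamma\varsigma\sqrt{2\pi}}\int_{-\infty}^\infty
\exp\Big\{-\frac{Jt^2}\gamma-\frac{2J^2t^2}{\gamma^4\varsigma^2}\Big\}dt=\frac1{\sqrt{2Jm}} .
\end{equation}
Together with \eqref{main}, this is the first claim. If $\varphi(\gamma)<1$, then $y_n\ge cn$ in the range of summation, and \eqref{normal} gives $e^{\theta\sqrt x}U(x)\to0$.

Now let $m=\infty$. The variables $w_kX_k$ with $w_k\le1-\eps$ have uniformly exponential tails under $\pr_n$, because $\e_ne^{\pm\eps\gamma w_kX_k}\le C$. Their centred sum satisfies \eqref{chf} and Lyapunov's central limit theorem, with variance asymptotic to $n\varsigma_\eps^2$, where $\varsigma_\eps^2=\int_0^{1-\eps}w^2\Lambda''(\gamma w)dw$. Conditioning on the other increments and applying Lemma~\ref{L:llt} to this sum, we get
\[
\limsup_{n\to\infty}\sqrt n\,\sup_y\e_nh(Y_n-y)\le(\gamma\varsigma_\eps\sqrt{2\pi})^{-1}.
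\]
Since $\Lambda'(\gamma)=\infty$, we have $\varsigma_\eps\to\infty$ as $\eps\to0$. So again $e^{\theta\sqrt x}U(x)\to0$. \qed

\medskip
In the two remaining cases, integration by parts gives
\begin{equation}\label{tiltedtail}
\e[e^{\gamma X_1};X_1>y]=\ell(y)+\gamma\int_y^\infty\ell(u)\,du\sim\frac{\gamma}{p-1}\,y\,\ell(y).
\end{equation}

{\it Proof of part (b).}
By \eqref{tiltedtail} and Karamata's theorem, $-\Lambda(\gamma-s)\sim\frac{\gamma\Gamma(2-p)}{p-1}s^{-1}\ell(1/s)$ as $s\downarrow0$. Also $K'(\gamma)-K'(\gamma-s)=-\Lambda(\gamma-s)/(\gamma-s)+O(s)$. Integrating, we find
\[
K(\gamma-s)-K(\gamma)+sK'(\gamma)\sim\Gamma(-p)\,\ell(1/s).
\]
With $b_n=b(n)$, the limit in \eqref{laplace} is therefore $e^{u^p}$. This is the transform of a spectrally positive $p$-stable law, whose density at zero is $g(0)=1/(p\,\Gamma(1-1/p))$.

We check \eqref{fourier}. For small $|u|$ there are at least $n|u|$ indices with $w_k\ge1-|u|$. For each of them, \eqref{tiltedtail} gives
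\[
\pr_n(1/|u|<X_k\le2/|u|)\ge c|u|^{-1}\ell(1/|u|).
\]
In \eqref{cos}, restrict $X_k$ to this range and $X_k'$ to a fixed bounded interval. Together with Potter's bounds this shows that, for some $\delta>0$,
\[
|\e_ne^{iuY_n}|\le e^{-cn\ell(1/|u|)}\le e^{-c|u|b_n},\qquad1/b_n\le|u|\le\delta .
\]
For $\delta\le|u|\le R$ we use \eqref{chf}. Thus Lemma~\ref{L:llt} applies. It gives $\e_nh(Y_n-y_n)\le C/b_n$ and, since $\sqrt n=o(b_n)$, also $\e_nh(Y_n-y_n)\sim g(0)/(\gamma b(n_x))$ for $n=n_x+O(\sqrt{n_x})$. Now combine \eqref{Usum}, \eqref{gauss} and \eqref{main}. \qed

\begin{lemma}\label{L:jump}
Under the conditions of part (c), for every $\delta\in(0,1)$ and uniformly in $y/n\in[\delta,1/\delta]$,
\[
\e_nh(Y_n-y)\sim\frac{\ell(y)}{\rho\,(1-e^{-\gamma y/n})} .
\]
\end{lemma}
\begin{proof}
By \eqref{laplace} with $b_n=n$, $Y_n/n\to0$ in $\pr_n$-probability. Put $\xi_k=w_kX_k$ and fix $1<q<\min(p,2)$ and $\eps<\delta$. By \eqref{tiltedtail}, for $z\ge1$,
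\[
\pr_n(\xi_k>z)\le Ce^{-\gamma z(k-1)/n}z^{1-q},\qquad\pr_n(\xi_k<-z)\le Ce^{-\gamma z}.
\]
Hence $\sum_k\pr_n(\xi_k>z)\le Cnz^{-q}$ for $1\le z\le n$. It follows that $\pr_n(\max_k\xi_k>\eps n)\to0$ and $\sum_k\e_n(\xi_k\wedge\eps n)^2\le Cn^{3-q}=o(n^2)$. So $\sum_k(\xi_k\wedge\eps n)$ is, in probability, within $o(n)$ both of its mean and of $nK'(\gamma)$. Its mean is therefore $nK'(\gamma)+o(n)$. Bennett's inequality now gives
\[
\pr_n\big(Y_n>\delta n,\ \max_k\xi_k\le\eps n\big)\le(Cn^{1-q})^{\delta/(2\eps)},
\]
which is $o(\ell(n))$ if $\eps$ is small enough.

It remains to consider a big summand. For any real $z$, with $z'=\max(z,\eps n)$,
\[
\e_n[h(\xi_k-z);\xi_k>\eps n]=\frac{e^{\gamma z}\,\overline F(z'/w_k)}{\varphi(\gamma w_k)}\le Ce^{-\gamma\eps(k-1)}\ell(n),
\]
because $1/w_k-1\ge(k-1)/n$. For fixed $k$ and $z=y+o(n)$ the middle expression is asymptotic to $\rho^{-1}e^{-\gamma y(k-1)/n}\ell(y)$. Condition on the other summands and take $z=y-(Y_n-\xi_k)$, which is $y+o(n)$ in probability. For fixed $k$ we obtain
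\[
\e_n[h(Y_n-y);\xi_k>\eps n]\sim\rho^{-1}e^{-\gamma y(k-1)/n}\ell(y).
\]
The same holds with the extra restriction $\max_{j\ne k}\xi_j\le\eps n$, which makes the events disjoint. Summing over $k$ by dominated convergence gives matching upper and lower bounds.
\end{proof}

{\it Proof of part (c).}
In the range of summation in \eqref{Usum}, $y_n/n$ is bounded away from $0$ and $\infty$. For $n\sim n_x$ we have $c_n\to\sqrt\rho$, $y_n\sim2\log(1/\rho)\sqrt x/\theta$ and $e^{-\gamma y_n/n}\to\rho$. The result follows from Lemma~\ref{L:jump}, \eqref{gauss} and \eqref{main}. \qed

\section{Proof of Theorem~\ref{T3}}\label{S3}

We begin with perturbations of the area of order $\sqrt x$.

\begin{lemma}\label{L:pert}
Let $Y\ge0$ have a finite exponential moment. Suppose that, conditionally on $A_\tau>x$, $Y/n_x$ converges in probability to a constant $y$. Then, for every real $r$,
\[
\pr(A_\tau+rY>x)\sim e^{\gamma ry}\pr(A_\tau>x).
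\]
This applies to $Y=\tau$ with $y=1$.
\end{lemma}
\begin{proof}
Let $G(x)=\pr(A_\tau>x)$. For large $R$ the probability $\pr(|r|Y>Rn_x)$ is negligible. By \eqref{ratio} and the assumption,
\[
\pr(A_\tau>x-Rn_x,\ |Y/n_x-y|>\eps)=o(G(x)).
\]
So, up to $o(G(x))$, the probability in question lies between the two values $G(x-(ry\pm|r|\eps)n_x)$, and \eqref{ratio} gives the result. The last statement follows from (N1) and the bound $\pr(\tau>n)\le\varphi(\gamma/2)^n$.
\end{proof}

{\it Proof of part (a).}
Adding up the sojourn times of the customers, we get $\int_0^\Theta Q=\sum_{k\le\tau}(S_{k-1}+B_k)=A_\tau+\Theta$. The variable $\Theta$ has an exponential moment, because $\tau$ and $B_1$ do. On $\{\tau=n+1\}$,
\[
\Theta=\frac{A_\tau}n+\sum_{k=1}^n\zeta_k+B_{n+1},\qquad\zeta_k:=B_k-w_kX_k=(1-w_k)B_k+w_kD_k\ge0 .
\]
Write $\beta(\lambda)=\e e^{\lambda B_1}$. Under $\pr_n$ the variable $B_{n+1}$ keeps its law, the $\zeta_k$ are independent, and $\e_ne^{\gamma\zeta_k}=\beta(\gamma)/\varphi(\gamma w_k)\le C$. In particular their means are bounded, and
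\[
\frac1n\sum_k\e_n\zeta_k\to\int_0^1\big[(\log\beta)'(\gamma w)-w\Lambda'(\gamma w)\big]dw=y-\frac J{\gamma^2},
\]
where $y=(\log\beta(\gamma)-\Lambda(\gamma))/\gamma=-\gamma^{-1}\log\e e^{-\gamma D_1}$. By Bernstein's inequality and (N2), conditionally on $A_\tau>x$, the quantity $(\sum_k\zeta_k+B_{n+1})/n$ with $n=\tau-1$ converges in probability to the same limit. Also $\tau/n_x\to1$ and, by \eqref{ratio}, $A_\tau/x\to1$. Since $x=Jn_x^2/\gamma^2$, we conclude that $\Theta/n_x\to y$. Lemma~\ref{L:pert} gives the stated equivalence.

By \eqref{potter}, $\log\pr(A_\tau>x)\sim-\theta\sqrt x$. So \eqref{conj} can hold only with $C'=\theta$, and the last claim follows from Theorem~\ref{T2}(a). \qed

\medskip
For the rest of this section we assume the conditions of part (b).

Suppose first that the service time is a constant $B$. Then $\int_0^\Theta V=B(A_\tau+B\tau/2)$, so by Lemma~\ref{L:pert} the tail is asymptotic to $e^{\gamma B/2}\pr(A_\tau>x/B)$. The inverse function of $\alpha$ is $u-\Lambda(u)/B$, whence $\tilde\theta=\theta/\sqrt B$. The claim then follows from Theorem~\ref{T2}(a).

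From now on $B_1$ is not constant. The function $\alpha$ is increasing and continuously differentiable on $[0,\gamma]$. It is convex, because $\{(\lambda,u):\e e^{\lambda B_1-uD_1}\le1\}$ is a convex set. Thus $\tilde\Lambda(\lambda):=\alpha(\lambda)-\lambda$ is convex, vanishes at $0$ and $\gamma$, and is negative in between. Define $\tilde K$ and $\tilde J=\tilde\theta^2/4$ from $\tilde\Lambda$ as before. Writing $D=D_1$, we have
\[
\tilde a:=-\tilde\Lambda'(0)=\frac a{\e D}\in(0,1),\qquad
\tilde m:=\tilde\Lambda'(\gamma)=\frac m{\beta(\gamma)\e[De^{-\gamma D}]} .
\]
Set
\[
\tilde I(t):=\int_0^tV(u)\,du=\sum_{k\ge0}B_{k+1}(t-T_k)^+-\frac{t^2}2,\qquad
\psi(\lambda):=\frac12\log\frac{\e D}{\e[De^{-\alpha(\lambda)D}]} .
\]

\begin{lemma}\label{L:wmgf}
As $t\to\infty$, uniformly in $\lambda\in(0,\gamma]$, $\;\e e^{\lambda\tilde I(t)/t}\sim e^{\psi(\lambda)+t\tilde K(\lambda)}$.
\end{lemma}
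\begin{proof}
For $\kappa>0$ and $s\le\gamma/\kappa$ put $f(s)=\e\prod_{k\ge0}\beta(\kappa(s-T_k)^+)$. This is finite: since $D>0$, the number of arrivals in a bounded interval has all exponential moments. Clearly $\e e^{\kappa\tilde I(t)}=e^{-\kappa t^2/2}f(t)$ and
\begin{equation}\label{rec}
f(s)=\beta(\kappa s)\,\e f(s-D),\qquad s\ge0 .
\end{equation}
Fix $\eta\ne0$. Let $H(s)=1$ for $s<0$ and
\[
H(s)=\exp\Big\{\psi(\kappa s)+\eta\kappa s+\int_0^s\alpha(\kappa u)\,du\Big\},\qquad0\le s\le\gamma/\kappa .
\]
With $\lambda=\kappa s$ we have $H(s-D)/H(s)=e^{-\alpha(\lambda)D+\kappa\Xi}$, where
\[
\Xi=\int_0^D\frac{\alpha(\lambda)-\alpha((\lambda-\kappa u)^+)}\kappa\,du-\int_0^{D\wedge s}(\psi'(\lambda-\kappa u)+\eta)\,du .
\]
The derivative $\psi'=\alpha'\e[D^2e^{-\alpha D}]/(2\e[De^{-\alpha D}])$ is continuous and positive on $[0,\gamma]$. Hence $H(s-D)/H(s)\le e^{|\eta|\gamma}$ and $|\Xi|\le C(D+D^2)$. As $\kappa\to0$ and $s\to\infty$, for fixed $D$ and uniformly in $\lambda$,
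\[
\Xi=\alpha'(\lambda)D^2/2-(\psi'(\lambda)+\eta)D+o(1).
\]
By dominated convergence and the formula for $\psi'$,
\[
\frac{\beta(\lambda)\e H(s-D)}{H(s)}=1-\kappa\big(\eta\,\beta(\lambda)\e[De^{-\alpha(\lambda)D}]+o(1)\big).
\]
So for $\eta>0$ there is an $s_0$ such that $\beta(\kappa s)\e H(s-D)\le H(s)$ for all small $\kappa$ and $s_0<s\le\gamma/\kappa$. For $\eta<0$ the reverse inequality holds.

Iterate this inequality and \eqref{rec} up to the first index $\nu$ with $s-T_\nu\le s_0$. This is justified by $\e\beta(\gamma)^\nu<\infty$. We obtain $f/H\le\sup_{u\le s_0}f(u)/H(u)$ if $\eta>0$, and $f/H\ge\inf_{u\le s_0}f(u)/H(u)$ if $\eta<0$. Both bounds tend to $1$ as $\kappa\to0$. Take $\kappa=\lambda/t$ and $s=t$, let $t\to\infty$ and then $\eta\to0$.
\end{proof}

Put $V_v(t)=V(t)+v$, $\tilde I_v(t)=\tilde I(t)+vt$ and $\tilde U_v(x)=\int_0^\infty\pr(\tilde I_v(t)>x)\,dt$.

\begin{lemma}\label{L:wU}
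For $v\le0$, $\;\tilde U_v(x)\sim e^{\gamma v+\psi(\gamma)}(2\tilde J\tilde m)^{-1/2}e^{-\tilde\theta\sqrt x}$.
\end{lemma}
\begin{proof}
Let $\pr_t$ have density proportional to $e^{\gamma\tilde I(t)/t}$, and take $\kappa=\gamma/t$ in the definition of $f$. Under $\pr_t$, given $T_0,\dots,T_k$, the gap $D_{k+1}$ has density
\[
y\mapsto f(t-T_k-y)/\e f(s-D)\big|_{s=t-T_k}
\]
with respect to the law of $D$. This density is non-increasing and, by \eqref{rec}, at most $\beta(\gamma)$. So each gap is conditionally stochastically smaller than $D$, and it exceeds a fixed positive constant with conditional probability at least $1/2$.

The mean number of arrivals in $[0,t]$ is therefore $O(t)$. For fixed $\delta\in(0,1/2)$, the probability that one of them is followed by a gap longer than $\delta t/2$ is $O(t)\pr(D>\delta t/2)=O(1/t)$. By Chebyshev's inequality, if $c$ is small, the $\lceil ct\rceil$ gaps following the first arrival after $(1-2\delta)t$ add up to more than $\delta t/2$ with probability $O(1/t)$. Hence, with probability $1-O(1/t)$, at least $ct$ of the weights $1-T_k/t$ lie in $[\delta,2\delta]$.

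Given the arrivals, the $B_{k+1}$ are independent and tilted with parameters $\gamma(1-T_k/t)^+$. Applying \eqref{cos} to them, we get
\[
|\e_te^{iu\tilde I(t)/t}|\le e^{-c_Rtu^2}+C_R/t,\qquad|u|\le R .
\]
So \eqref{fourier} holds with $b_t=\sqrt t$. By Lemma~\ref{L:wmgf}, relation \eqref{laplace} holds for $\tilde I(t)/t-t\tilde K'(\gamma)$ with $\tilde K$ in place of $K$. Hence \eqref{normal} holds for this variable, with $\varsigma^2=\tilde m/\gamma-2\tilde J/\gamma^3$. Finally,
\[
\pr(\tilde I_v(t)>x)=e^{\gamma v-\gamma x/t}\,\e e^{\gamma\tilde I(t)/t}\;\e_th\big(\tilde I(t)/t-x/t+v\big).
\]
Integration over $t$ leads to the Gaussian integral \eqref{Ucramer} with $\tilde J$ and $\tilde m$, multiplied by $e^{\gamma v+\psi(\gamma)}$.
\end{proof}

\begin{lemma}\label{L:wmax}
For $v\le0$ let $\tilde M_v:=\sup_t\tilde I_v(t)$. Then $\pr(\tilde M_v>x)\sim\sqrt{\tilde a\tilde\theta/(4\pi)}\,x^{-1/4}\tilde U_v(x)$.
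\end{lemma}
\begin{proof}
The new point, compared with Lemma~\ref{L:max}, is that the level $x$ may be crossed between arrivals. Call an arrival epoch $t$ \emph{critical} if $V_v(t)>0$ and $\tilde I_v(t)+V_v(t)^2/2>x$. Let $N$ be the number of critical epochs.

Condition on the past at the first critical epoch $t$, and put $z=V_v(t)$. The mean number of later critical epochs is at most $\sum_j\pr(S_j>-z)\le C(1+z)$. On the other hand, $\tilde I_v(t+u)>x-(u-z)^2/2$, so $\tilde I_v$ spends at least one unit of time above $x-1$. Moreover, by the law of large numbers, as $z\to\infty$,
\[
\tilde I_v(t+u)-x\ge zu-\frac{\tilde au^2}2-\frac{z^2}2+o(z^2)\ge\frac{1-\tilde a}2z^2+o(z^2),\qquad z\le u\le z/\tilde a .
\]
So the mean time above $x-1$ is at least $c(1+z)$. We conclude that
\[
\e N\le C\tilde U_v(x-1)=O(\tilde U_v(x)).
\]

Now let $T=\inf\{t:\tilde I_v(t)>x\}$. If $T\in[T_k,T_{k+1})$, put $\Delta=T_{k+1}-T$. In this case $T_k$ is critical. Therefore $\pr(T<\infty)\le\e N$ and, for every $R$,
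\begin{equation}\label{gap}
\e[\Delta;T<\infty]\le R\,\pr(T<\infty)+\e N\;\e(D-R)^+ .
\end{equation}
Redefine $z=V_v(T)\ge0$. Then $V_v(T+u)$ equals $z-u$ for $u<\Delta$ and $z-\Delta+V'(u-\Delta)$ for $u\ge\Delta$, where $V'$ is an independent copy of $V$. In particular $V_v(T+u)\le z+\xi-\tilde au/2$, where $\xi=\sup_u(V'(u)+\tilde au/2)$ has finite mean.

Let $L$ be the time that $\tilde I_v$ spends above $x$. Both $L$ and $\sqrt{8/\tilde a}\,(\tilde M_v-x)^{1/2}$ are at most $C(z+\xi)$. After division by $z$, both tend to $2/\tilde a$ in mean as $z\to\infty$ and $\Delta/z\to0$. So, given $z$ and $\Delta$, the mean absolute value of their difference is at most
\[
\eps\,\e[L\mid z,\Delta]+C_\eps(1+\Delta).
\]
Integrate over $\{T<\infty\}$ and use \eqref{gap} with large $R$. This gives the assumptions of Lemma~\ref{L:abel} with $G=\tilde U_v$ and with $\tilde a,\tilde\theta$ in place of $a,\theta$.
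\end{proof}

{\it Completion of the proof of Theorem~\ref{T3}.}
The busy period is followed by an idle period of length $|S_\tau|$, after which the input starts afresh. Hence
\[
\tilde M_0=\int_0^\Theta V(t)\,dt+\big(\tilde M'_{S_\tau}-S_\tau^2/2\big)^+,
\]
with an independent copy $\tilde M'$ of $\tilde M$. By Lemmas~\ref{L:wU} and~\ref{L:wmax}, Lemma~\ref{L:split} applies with $\tilde\theta$ and $\eta=e^{\gamma S_\tau}$. It gives
\[
\pr\Big(\int_0^\Theta V(t)\,dt>x\Big)\sim\chi\,e^{\psi(\gamma)}\sqrt{\frac{\tilde a}{2\pi\tilde\theta\tilde m}}\;x^{-1/4}e^{-\tilde\theta\sqrt x}.
\]
It remains to note that $e^{2\psi(\gamma)}\tilde a/\tilde m=\beta(\gamma)a/m$. \qed

\section{Proof of Theorem~\ref{T4}}\label{S4}

Put $x=dN$, $G(y)=\pr(A_\tau>y)$ and
\[
\Sigma_j=\sum_{k<j}(W_k-\mu),\qquad\Sigma^*=\max_{0\le j\le N}\Sigma_j .
\]
The visits of $W$ to zero cut its path into independent cycles. Their lengths and areas $(\tau^{(i)},A^{(i)})$ are copies of $(\tau,A_\tau)$. The variables $Y^{(i)}=A^{(i)}-\mu\tau^{(i)}$ are copies of $Y=A_\tau-\mu\tau$, and $\e Y=0$.

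Choose $R$ so that $\pr(\tau>R\sqrt x)$ is negligible. A cycle of length at most $R\sqrt x$ is called \emph{small} if its area is at most $x/2$, and \emph{big} otherwise. Let $\mathcal E$ be the event that the first $N$ cycles are small.

\begin{lemma}\label{L:small}
For all $y\ge0$, $\;\pr(\Sigma^*>y,\mathcal E)\le Ce^{-1.2\,\theta y/\sqrt x}$.
\end{lemma}
\begin{proof}
Let $\lambda=1.2\,\theta/\sqrt x$. For a small cycle $\lambda Y\le\lambda A_\tau\le0.9\,\theta\sqrt{A_\tau}$. By \eqref{potter} and H\"older's inequality, $\e[Y^2e^{0.9\,\theta\sqrt{A_\tau}}]<\infty$. Also $\e[Y;\text{small}]=-\e[Y;\text{not small}]=O(1/x)$. Taylor's formula now gives $\e[e^{\lambda Y};\text{small}]\le1+C/x$. Hence
\[
(1+C/x)^{-i}\prod_{j\le i}e^{\lambda Y^{(j)}}\mathbf 1\{\text{cycle }j\text{ is small}\}
\]
is a non-negative supermartingale. On $\mathcal E$ we have $\Sigma^*\le\max_{0\le i\le N}\sum_{j\le i}Y^{(j)}+\mu R\sqrt x$. Since $N/x$ is constant, the maximal inequality completes the proof.
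\end{proof}

{\it Completion of the proof of Theorem~\ref{T4}.}
Consider the first $N+1$ cycles. The probability that one of them is longer than $R\sqrt x$ is negligible. So is the probability that two of them are big, which is at most $N^2G(x/2)^2$. By Lemma~\ref{L:small}, $\pr(\Sigma_N>x,\mathcal E)$ is negligible too. We may therefore assume that exactly one of these cycles is big and that the others are small.

For each position of the big cycle, delete this cycle. What remains is a copy of $W$ which is independent of the deleted cycle, and the event $\mathcal E$ occurs for this copy. From now on $\Sigma$ and $\mathcal E$ refer to the copy. We sum over the positions, grouping them by the time $t$ at which the big cycle is inserted. By \eqref{potter},
\begin{equation}\label{dom}
G(x-y)\le CG(x)e^{1.1\,\theta y/\sqrt x},\qquad y\ge0 .
\end{equation}

Positions with $t\ge N$ contribute at most $(N+1)\pr(\Sigma_N>x,\mathcal E)$, which is negligible.

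There are at most $R\sqrt x+1$ positions with $N-R\sqrt x<t<N$. By \eqref{dom} and Lemma~\ref{L:small}, they contribute at most
\[
(R\sqrt x+1)\,\e[G(x-\Sigma^*);\mathcal E]=O(\sqrt N\,G(x)).
\]

Finally, let $\nu\le N+1$ be the number of positions with $t\le N-R\sqrt x$. Then $\nu/N\to1/\e\tau$ almost surely. If a big cycle with characteristics $(\tau,Y)$ is inserted at one of these positions, the centred sum up to time $N$ becomes $Y+\Sigma_{N-\tau}$. Let $\Sigma^-$ and $\Sigma^+$ be the minimum and the maximum of $\Sigma_j$ over $N-R\sqrt x\le j\le N$. The total contribution of these positions lies between the two quantities
\[
\e[\nu\,H(x-\Sigma^\pm);\mathcal E],\qquad\text{where }H(y)=\pr(Y>y,\ \text{the cycle is big})\le G(y).
\]
By Lemma~\ref{L:pert} and \eqref{ratio}, $H(x-s\sqrt x)/G(x)\to e^{\theta s/2-\gamma\mu}$ locally uniformly in $s$. Since $\tau$ and $A_\tau$ have finite second moments, the functional central limit theorem for regenerative processes~\cite{GW} shows that $\Sigma_{\lfloor Nu\rfloor}/\sqrt N$ converges to a Brownian motion with variance $\sigma^2$. So $\Sigma^\pm/\sqrt x$ converge weakly to a centred normal variable $\mathcal N$ with variance $\sigma^2/d$. Also $\pr(\mathcal E)\to1$. Uniform integrability follows from \eqref{dom} and Lemma~\ref{L:small}. Therefore
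\[
\frac{\e[\nu\,H(x-\Sigma^\pm);\mathcal E]}{N\,G(x)}\to\frac{e^{-\gamma\mu}\,\e e^{\theta\mathcal N/2}}{\e\tau}
=\frac1{\e\tau}\exp\Big\{\frac{\theta^2\sigma^2}{8d}-\gamma\mu\Big\}.
\]
This proves the theorem. \qed

\end{document}
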